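\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\newtheorem{corAlph}[thmAlph]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\free}{\mathbb{F}}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\diam}{diam}

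\title[Combinatorial isoperimetric inequalities]{Combinatorial isoperimetric inequalities for complexes of arcs and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in all dimensions, which cocompact complexes of arcs and curves on a surface satisfy combinatorial isoperimetric inequalities. The answer depends only on the homology of the subcomplexes that avoid subsurfaces, and whenever the inequalities hold they hold with quadratic bounds. It follows that the pants complex satisfies a quadratic inequality for loops and that the arc-and-curve complex of a punctured surface satisfies one in every dimension. This settles two problems of Webb. We also answer a question of Gupta by showing that the complex of free factor systems satisfies no combinatorial isoperimetric inequality. To prove the main result, we decompose an ultrapower of the complex into chambers.
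\end{abstract}

\maketitle

\section{Introduction}

Webb \cite{Webb} proved that a flag complex carrying a CAT(0) metric with finitely many shapes satisfies a quadratic \emph{combinatorial isoperimetric inequality} in every dimension. For a locally infinite complex, coarse geometry does not decide whether such an inequality holds, since loops of bounded length may have unbounded area. Webb found such loops in the arc complex of the surface $S_{g,p}$ of genus $g$ with $p$ punctures when
\begin{equation}\label{range}
g\geq 2 \text{ and } p\geq 2,\qquad g=1 \text{ and } p\geq 4,\qquad\text{or}\qquad g=0\text{ and } p\geq 6.
\end{equation}
For loops in the curve complex and the arc-and-curve complex, he obtained a linear inequality from the tightening procedure of Masur and Minsky. Gupta \cite{Gupta} later found short loops of unbounded area in the free factor complex.

These papers leave the following three problems open. Does the pants complex satisfy a quadratic combinatorial isoperimetric inequality \cite[Section 1]{Webb}? Does the arc-and-curve complex satisfy any inequality in higher dimensions \cite[Section 1]{Webb}? Does the complex of free factor systems satisfy any inequality for loops \cite[Question 1.1]{Gupta}? We answer all three. The first two answers come from a necessary and sufficient condition that applies to every complex of the following kind.

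Let $S=S_{g,p}$ be connected and orientable, of complexity $\xi(S)=3g-3+p\geq 2$, and let $G$ be its mapping class group. A \emph{system} is a nonempty finite set of isotopy classes of essential simple arcs and curves, which are allowed to cross. A \emph{domain} is an isotopy class of connected essential subsurfaces other than pairs of pants. Annuli and $S$ itself are domains. A system \emph{misses} a domain $Y$ if each of its members can be isotoped off $Y$, and otherwise it \emph{cuts} $Y$. Write $G(Y)$ for the group of mapping classes supported in $Y$.

A \emph{complex of arcs and curves} is a simplicial complex $X$ on which $G$ acts with finitely many orbits of simplices, together with an equivariant labelling of the vertices by systems, such that $G(Y)$ fixes each vertex whose label misses $Y$. The last condition is automatic when the vertices are themselves systems. For a set $\cY$ of domains, let $X_\cY$ be the full subcomplex on the vertices that miss every member of $\cY$. Thus $X_\emptyset=X$. A domain $Y$ is a \emph{witness} if $X_{\{Y\}}$ is empty. We call a complex \emph{$m$-acyclic} if its reduced integral homology vanishes in degrees at most $m$. In particular $(-1)$-acyclic means nonempty, and for $m<-1$ there is no condition.

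\begin{thmAlph}\label{main}
Let $X$ be a simply connected complex of arcs and curves and let $d\geq 1$. The following are equivalent.
\begin{enumerate}
\item $X$ satisfies a combinatorial isoperimetric inequality in each dimension $1,\dots,d$.
\item $X$ satisfies a quadratic combinatorial isoperimetric inequality in each dimension $1,\dots,d$.
\item For every set $\cY$ of pairwise disjoint non-witnesses, including the empty set, $X_\cY$ is $(d-|\cY|)$-acyclic.
\end{enumerate}
Suppose these hold. If no two witnesses are disjoint, then $X$ satisfies a linear inequality for loops. Otherwise it satisfies no subquadratic one.
\end{thmAlph}

For loops, condition (3) makes just two demands. The vertices missing a non-witness must span a connected subcomplex, and any two disjoint non-witnesses must be missed by a common vertex. Both are easy to test in examples.

\begin{corAlph}\label{pants}
The pants complex of $S$ satisfies a quadratic combinatorial isoperimetric inequality for loops. It satisfies a linear one if $\xi(S)=2$, and no subquadratic one if $\xi(S)\geq 3$.
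\end{corAlph}

\begin{corAlph}\label{others}\leavevmode
\begin{enumerate}
\item For $p\geq1$, the arc-and-curve complex satisfies a quadratic combinatorial isoperimetric inequality in every dimension. For any $p$, the curve complex satisfies one in each dimension $d$ for which it is $d$-connected.
\item If $p\geq 1$ and $(g,p)$ is outside the range \eqref{range}, then the arc complex satisfies a quadratic inequality in every dimension and a linear one for loops. This includes all once-punctured surfaces of genus at least two.
\item The Hatcher--Thurston complex of cut systems of a closed surface of genus at least two satisfies no combinatorial isoperimetric inequality for loops.
\end{enumerate}
\end{corAlph}

Thus Webb's range \eqref{range} is sharp. His arc complexes violate the second of the two demands above, while the complex of cut systems violates the first. A failure of the first kind also occurs for free groups, and this answers Gupta's question.

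\begin{thmAlph}\label{ffs}
Let $\FF$ be the complex of free factor systems of a free group of rank $n\geq 3$. There are a constant $\tau>0$ and loops $c_N$ of length $8$ in $\FF$, for $N\geq1$, such that every disc filling $c_N$ has at least $\tau N$ triangles.
\end{thmAlph}

Here is an outline of the proof of Theorem~\ref{main}. A sequence of spheres of bounded size in $X$ is a single sphere in an ultrapower $X^*$, so we have to compute the connectivity of a component of $X^*$. We build this component from $X$ in finitely many stages. At stage $k$ we translate by sequences of mapping classes supported in non-witnesses of complexity $k$. In Section~\ref{sec:chambers} we use subsurface projections to show that each stage is a union of copies of the previous one, glued like the chambers of a right-angled building. The homology can then be read off one chamber at a time.

That last step adapts Davis's computation for reflection groups \cite{Davis}. The normal form behind it is in the spirit of the work of Clay--Leininger--Mangahas on right-angled Artin subgroups of $G$ \cite{CLM} and of Dahmani on large powers of Dehn twists \cite{Dahmani}. Once spheres of bounded size have bounded fillings, the linear and quadratic bounds follow from known coarse geometry. Theorem~\ref{ffs} is proved in Section~\ref{sec:ffs} by measuring distances in the link of a vertex, as in \cite{Gupta}. The new ingredient there is a pseudo-Anosov map of a surface with two boundary components.

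Our constants are not effective, and we do not prove an analogue of Theorem~\ref{main} for free groups. Masur and Minsky \cite[p.~104]{MM1} asked whether the arc-and-curve complex has a CAT($\kappa$) metric with $\kappa\leq0$, and Webb suggested that higher-dimensional inequalities might give an obstruction. Corollary~\ref{others} shows that they do not, but it does not settle the question.

\begin{question}
Does the arc-and-curve complex of a punctured surface, or the arc complex of a once-punctured surface, have a $G$-invariant CAT(0) metric?
\end{question}

\section{Background}

\subsection{Combinatorial isoperimetric inequalities}
All triangulations of spheres and balls are piecewise linear. A simplicial complex $X$ satisfies a \emph{combinatorial isoperimetric inequality in dimension $j\geq1$} if there is a function $f\colon\N\to\N$ with the following property. Whenever $P$ is a triangulated $j$-sphere with $n$ top-dimensional simplices, every simplicial map $P\to X$ extends simplicially over a triangulated ball with boundary $P$ and at most $f(n)$ top-dimensional simplices. The inequality is \emph{linear}, \emph{quadratic} or \emph{subquadratic} if $f(n)$ can be taken to be $O(n)$, $O(n^2)$ or $o(n^2)$ respectively. The case $j=1$, that of loops, is the notion studied in \cite{Webb,Gupta}.

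A $2$-complex whose cells are polygons with boundedly many sides will be replaced by its barycentric subdivision. This does not change the growth type of the isoperimetric function.

\subsection{Subsurface projections}
We refer to \cite{FM} and \cite[Section 2]{MM2} for this material. Arcs have their ends at punctures. For a domain $Y$, let $\partial Y$ be the set of isotopy classes of its boundary curves. Let $\xi(Y)$ be the number of interior curves in a pants decomposition of $Y$, and put $\xi(Y)=0$ for an annulus. Two domains are \emph{disjoint} if they are distinct and have disjoint representatives. We use the following facts without further comment.
\begin{itemize}
\item If $Y$ and $Z$ are disjoint, then $G(Y)$ preserves $Z$ and commutes with $G(Z)$.
\item An arc or curve that misses $Y$ does not cross $\partial Y$ and is fixed by $G(Y)$.
\item If $\partial Y$ misses $Z$, then $Z$ is disjoint from $Y$ or isotopic into $Y$. If in addition $Z\neq Y$ and $\xi(Z)\geq\xi(Y)$, then $Z$ is disjoint from $Y$.
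\end{itemize}

Each domain $Y$ has a connected curve graph $\cC(Y)$, and a system $x$ cutting $Y$ has a nonempty projection $\pi_Y(x)\subset\cC(Y)$. Arcs are projected in the same way as curves, by surgery or by lifting to the annular cover. If $x$ and $y$ both cut $Y$, put
\[d_Y(x,y)=\diam\bigl(\pi_Y(x)\cup\pi_Y(y)\bigr).\]
These numbers are equivariant and satisfy the triangle inequality. We need two standard facts.
\begin{itemize}
\item[(F1)] $d_Y(x,y)$ is bounded above, independently of $Y$, in terms of the largest intersection number of two members of $x\cup y$.
\item[(F2)] $\cC(Y)$ is unbounded and $G(Y)$ acts on it coboundedly, with a constant independent of $Y$.
\end{itemize}
Fix once and for all a system $\mu$ that cuts every domain.

\begin{lemma}\label{surface}
Let $Y\neq S$ be a domain and let $x$ be a system.
\begin{enumerate}
\item There is a constant $B$ such that $d_Z(\mu,h\mu)\leq B$ for all $h\in G(Y)$ and all domains $Z\neq Y$ with $\xi(Z)\geq\xi(Y)$.
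\item There are a finite set $F\subset G(Y)$ and finitely many domains $Y_i$, isotopic into $Y$ and of smaller complexity, such that the word length of $h\in G(Y)$ over $F\cup\bigcup_i G(Y_i)$ is bounded in terms of $d_Y(\mu,h\mu)$.
\item The stabilizer of $x$ has a finite-index subgroup of the form $G(Y_1)\cdots G(Y_m)$, where $x$ misses each $Y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\partial Y$ cuts $Z$, apply (F1) to the pairs $(\partial Y,\mu)$ and $(\partial Y,h\mu)=h(\partial Y,\mu)$. Otherwise $Z$ is disjoint from $Y$, so $hZ=Z$. It then suffices to find a curve $c$ that misses $Y$ and cuts $Z$, with $d_Z(c,\mu)$ uniformly bounded, because $d_Z(c,h\mu)=d_Z(c,\mu)$. If $Z$ is not an annulus, take $c\in\pi_Z(\mu)$. If $Z$ is an annulus, then so is $Y$. Take any curve that cuts $Z$ and misses $Y$, and apply a suitable power of the twist about $Z$, using (F2).

(2) If $Y$ is an annulus, then the cyclic group $G(Y)$ acts on $\cC(Y)$ with positive translation length, and no $Y_i$ are needed. Otherwise $G(Y)$ acts on the connected graph $\cC(Y)$ with finitely many orbits of edges. Choose representatives $\alpha_1,\dots,\alpha_l$ for the orbits of vertices. Following a geodesic from $\alpha_1$ to $h\alpha_1$ writes $h$ as a product of elements of a fixed finite set and of the stabilizers of the $\alpha_j$, with the number of factors bounded in terms of $d_Y(\mu,h\mu)$. The stabilizer of $\alpha_j$ is virtually the product of the groups supported in the components of $Y\setminus\alpha_j$ that are not pants and in the annuli about $\alpha_j$ and $\partial Y$. Take these domains as the $Y_i$.

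(3) The stabilizer of $x$ preserves the possibly disconnected subsurface $N$ filled by $x$. By the Alexander method, a subgroup of finite index acts trivially on $N$ up to boundary twists, and fixes all punctures and all components of $S\setminus N$. Take as the $Y_i$ the annuli about the essential boundary curves of $N$ and the components of $S\setminus N$ of positive complexity. The groups $G(Y_i)$ commute and fix $x$, and their product contains that subgroup.
\end{proof}

\subsection{Coarse geometry}
From now until the end of Section~\ref{sec:proof}, $X$ is a connected complex of arcs and curves and $\cU$ is its set of non-witnesses. The set $\cU$ is $G$-invariant, does not contain $S$, and contains every domain isotopic into one of its members. We regard a simplex of $X$ as a system by taking the union of the labels of its vertices. The intersection numbers within such a system are uniformly bounded.

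By Lemma~\ref{surface}(3), the graph $X^{(1)}$ is quasi-isometric to a Cayley graph of $G$ with the cosets of $G(Y)$ coned off, where $Y$ runs over representatives of the orbits in $\cU$. By \cite[Proposition 2.4]{BHS1}, this is a hierarchically hyperbolic space whose unbounded domains are the witnesses. For vertices that are multicurves, or sets of disjoint arcs and curves, this structure is described in \cite{Vokes,Kopreski}. We use it only through the following two consequences.

\begin{theorem}\label{coarse}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Corollary 2.16]{BHS2})} $X^{(1)}$ is Gromov hyperbolic if and only if no two witnesses are disjoint.
\item \textup{(\cite{HHP}, \cite[Proposition 3.8]{Lang})} $X^{(1)}$ is quasi-isometric to a metric space $E$ in which one can choose constant speed geodesics $\beta_{xy}\colon[0,1]\to E$ from $x$ to $y$ so that $d(\beta_{xy}(t),\beta_{xy'}(t))\leq t\,d(y,y')$.
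\end{enumerate}
\end{theorem}

\subsection{Ultrapowers}
Fix a non-principal ultrafilter $\omega$ on $\N$. For a set $A$, let $A^*$ be the set of sequences in $A$ modulo equality $\omega$-almost everywhere. The classes of constant sequences are called \emph{standard}, and we identify them with the elements of $A$. An element of $\N^*$ is \emph{finite} if it is standard and \emph{infinite} otherwise.

Relations and functions extend to ultrapowers coordinatewise. So the group $G^*$ acts on the ultrapowers of the sets of systems and domains, whose elements we again call systems and domains. The distance $d_Z(x,y)$ now takes values in $\N^*$. For a domain $W=(W_i)$, let $H_W\leq G^*$ consist of the sequences $(h_i)$ with $h_i\in G(W_i)$. Then $\gamma H_W\gamma^{-1}=H_{\gamma W}$ for $\gamma\in G^*$.

Since $X$ has finite dimension, sequences of simplices of $X$ are the simplices of a simplicial complex $X^*$. The group $G^*$ acts on $X^*$, and $H_W$ fixes pointwise each simplex that misses $W$. Let $\widehat X$ be the component of $X^*$ containing $X$.

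\begin{lemma}\label{ultra}
$X$ satisfies a combinatorial isoperimetric inequality in dimension $j$ if and only if $\pi_j(\widehat X)$ is trivial.
\end{lemma}

\begin{proof}
There are only finitely many triangulated spheres or balls of a given size. A simplicial map $c$ from a triangulated sphere $P$ to $\widehat X$ is represented by simplicial maps $c_i\colon P\to X$. If the inequality holds, then $\omega$-almost all $c_i$ extend over the same triangulated ball, and so does $c$.

If the inequality fails, then there are a fixed $P$ and maps $c_i\colon P\to X$ such that $c_i$ has no filling with at most $i$ top-dimensional simplices. After translating by $G$, we may assume that the images all meet a fixed finite set of vertices. Then $(c_i)$ defines a map $c\colon P\to\widehat X$. If $c$ were null-homotopic, it would extend simplicially over some triangulated ball, by relative simplicial approximation \cite{Zeeman}. Then $\omega$-almost all $c_i$ would extend over this one ball, a contradiction.
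\end{proof}

\section{Chambers in the ultrapower}\label{sec:chambers}

For $k\geq-1$, let $G_k\leq G^*$ be generated by $G$ and the groups $H_Y$, where $Y\in\cU$ is standard and $\xi(Y)\leq k$. Put $X[k]=G_k\cdot X\subset X^*$. Thus $G_{-1}=G$ and $X[-1]=X$.

\begin{lemma}\label{top}
$X[\xi(S)-1]=\widehat X$.
\end{lemma}

\begin{proof}
Each generator of $G_k$ preserves $X$ or fixes a vertex of $X$, so $X[k]$ is connected. It remains to show that $X[\xi(S)-1]$ contains every simplex $t$ of $X^*$ that has a standard vertex $v$. The stabilizer of $v$ in $G$ acts with finitely many orbits on the simplices containing $v$. Hence $t=\gamma s$, where $s$ is standard and $\gamma\in G^*$ fixes the label of $v$. By Lemma~\ref{surface}(3), we have $\gamma\in G\cdot H_{Y_1}\cdots H_{Y_m}$ for standard domains $Y_i$ missed by $v$. So $\gamma\in G_{\xi(S)-1}$.
\end{proof}

For the rest of this section fix $k\geq0$. Our aim is to describe $X[k]$ in terms of $X[k-1]$. Call a system \emph{near} if it is a $G_{k-1}$-translate of a standard system. Let $\cW$ be the set of $G_{k-1}$-translates of standard non-witnesses of complexity $k$. Simplices of $X[k-1]$ are near, and so is $\partial W$ for $W\in\cW$. Also $H_W\leq G_k$ for $W\in\cW$. For $\gamma\in G^*$ define
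\[D(\gamma)=\{Z : \xi(Z)=k \text{ and } d_Z(\mu,\gamma\mu)\text{ is infinite}\},\qquad I(\gamma)=D(\gamma)\cap\cW .\]
Here $Z$ need not be standard. Equivariance and the triangle inequality give
\begin{equation}\label{cocycle}
D(\gamma\gamma')\subset D(\gamma)\cup\gamma D(\gamma'),\qquad D(\gamma^{-1})=\gamma^{-1}D(\gamma).
\end{equation}

\begin{lemma}\label{finite}\leavevmode
\begin{enumerate}
\item $D(\lambda)=\emptyset$ for all $\lambda\in G_{k-1}$. If a near system $x$ cuts a domain $Z$ of complexity $k$, then $d_Z(\mu,x)$ is finite.
\item If $W\in\cW$ and $h\in H_W$, then either $h\in G_{k-1}$ or $D(h)=\{W\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cocycle}, the elements $\gamma$ with $D(\gamma)=\emptyset$ form a subgroup. It contains $G$ by (F1), and it contains the other generators of $G_{k-1}$ by Lemma~\ref{surface}(1). If $x=\lambda x_0$ with $x_0$ standard, then $d_Z(\lambda\mu,x)$ is finite by (F1). This proves (1).

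For (2), write $W=\lambda Y$ and $h=\lambda h_0\lambda^{-1}$, where $Y$ is standard, $\lambda\in G_{k-1}$ and $h_0\in H_Y$. Then $D(h)=\lambda D(h_0)$ by (1) and \eqref{cocycle}, and $D(h_0)\subset\{Y\}$ by Lemma~\ref{surface}(1). If $d_Y(\mu,h_0\mu)$ is finite, then Lemma~\ref{surface}(2) writes $\omega$-almost every coordinate of $h_0$ as a word of bounded length. Almost all of these words follow the same pattern, so $h_0\in G_{k-1}$.
\end{proof}

The next proposition says that $|D(\gamma)|$ behaves like syllable length in a graph product, with $I(\gamma)$ recording the syllables that can be moved to the front.

\begin{proposition}\label{normal}
Let $\gamma\in G_k$.
\begin{enumerate}
\item $D(\gamma)$ is finite, and it is empty only if $\gamma\in G_{k-1}$.
\item The members of $I(\gamma)$ are pairwise disjoint. If $D(\gamma)$ is nonempty, then so is $I(\gamma)$.
\item A near system that misses a member of $D(\gamma)$ also misses a member of $I(\gamma)$.
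\item For each $W\in I(\gamma)$ there is $h\in H_W$ with $d_W(h\mu,\gamma\mu)$ finite. For such $h$ we have $D(h^{-1}\gamma)=h^{-1}(D(\gamma)\setminus\{W\})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\cW$ is $G_{k-1}$-invariant, we can write $\gamma=h_1\cdots h_r\lambda$ with $h_i\in H_{W_i}$, $W_i\in\cW$ and $\lambda\in G_{k-1}$. Choose such an expression with $r$ minimal. No $h_i$ lies in $G_{k-1}$, for it could then be moved to the right and absorbed into $\lambda$. So $D(h_i)=\{W_i\}$. Put
\[g_i=h_1\cdots h_i,\qquad Z_i=g_{i-1}W_i=g_iW_i,\qquad u_i=g_ih_ig_i^{-1}\in H_{Z_i},\]
so that $g_0=1$ and $g_i=u_ig_{i-1}$. For a domain $Z$ of complexity $k$, Lemma~\ref{finite} gives:
\begin{itemize}
\item[(a)] $d_Z(g_{i-1}\mu,g_i\mu)$ is infinite if and only if $Z=Z_i$;
\item[(b)] if $\partial Z_i$ cuts $Z$, then $d_Z(\partial Z_i,g_{i-1}\mu)$ and $d_Z(\partial Z_i,g_i\mu)$ are finite.
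\end{itemize}

We claim that the $Z_i$ are distinct. If not, choose $i<j$ with $Z_i=Z_j$ and $j-i$ minimal. For $i<l<j$, the domain $Z_l$ occurs only once among $Z_i,\dots,Z_j$. By (a), $d_{Z_l}(g_i\mu,g_{j-1}\mu)$ is infinite. By (b), the multicurve $\partial Z_i=\partial Z_j$ misses $Z_l$, so $Z_l$ is disjoint from $Z_i$. Hence $g_{j-1}g_i^{-1}=u_{j-1}\cdots u_{i+1}$ preserves $Z_i$ and commutes with $u_i$. It follows that $W_j=W_i$ and that $h_{i+1}\cdots h_{j-1}$ commutes with $h_i$. We can now combine $h_i$ and $h_j$ into one factor, contradicting minimality.

By the claim and (a), we have $D(\gamma)=\{Z_1,\dots,Z_r\}$. This proves (1). For $l<i$ the distance $d_{Z_l}(\mu,g_{i-1}\mu)$ is infinite, so (b) gives:
\begin{itemize}
\item[(c)] if $l<i$ and $Z_l$ is not disjoint from $Z_i$, then $\partial Z_i$ cuts $Z_l$ and $d_{Z_l}(\mu,\partial Z_i)$ is infinite.
\end{itemize}
If $Z_i\in\cW$, then $\partial Z_i$ is near, and (c) shows that $Z_i$ is disjoint from all earlier $Z_l$. Also $Z_1=W_1\in\cW$ when $r\geq1$. This proves (2).

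For (3), let $x$ be the system and let $i$ be least such that $x$ misses $Z_i$. For $l<i$, the system $x$ cuts $Z_l$ and $d_{Z_l}(\mu,x)$ is finite. Since $x$ does not cross $\partial Z_i$, statements (F1) and (c) force $Z_l$ to be disjoint from $Z_i$. Thus $g_{i-1}=u_{i-1}\cdots u_1$ preserves $Z_i$, and $Z_i=W_i\in\cW$.

In (4), the element $h$ exists by (F2). Since $D(h)\subset\{W\}$, the domains $Z$ of complexity $k$ with $d_Z(h\mu,\gamma\mu)$ infinite are exactly the members of $D(\gamma)\setminus\{W\}$.
\end{proof}

\begin{lemma}\label{standard}
Let $m\geq-1$, and let $\cY$ be a set of pairwise disjoint domains, each of which is a $G_m$-translate of a standard non-witness. Then a single element of $G_m$ takes all members of $\cY$ to standard non-witnesses.
\end{lemma}

\begin{proof}
Only finitely many domains have their boundary in a given multicurve, so a domain with standard boundary is standard. It therefore suffices to prove the following statement. If two multicurves $x$ and $y$ do not cross, and each is a $G_m$-translate of a standard multicurve, then so is $x\cup y$.

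We use induction on $m$, the case $m=-1$ being trivial. Let $m=k\geq0$. Choose $\gamma,\gamma'\in G_k$ such that $\gamma^{-1}x$ and $\gamma'^{-1}y$ are near, with $|D(\gamma^{-1}\gamma')|$ minimal. Suppose that $d_Z(\gamma\mu,\gamma'\mu)$ is infinite for some $Z$ of complexity $k$. By (F1) and Lemma~\ref{finite}(1), the multicurves $x$ and $y$ cannot both cut $Z$. By symmetry we may assume that $x$ misses $Z$, and after translating we may assume that $\gamma=1$. Parts (3) and (4) of Proposition~\ref{normal} then give $h\in G_k$ with $hx=x$ and $|D(h^{-1}\gamma')|<|D(\gamma')|$. This contradicts minimality.

Hence $\gamma^{-1}\gamma'\in G_{k-1}$, and the inductive hypothesis applies to $\gamma^{-1}x$ and $\gamma^{-1}y$.
\end{proof}

We now describe the chambers. For a set $\cY$ of domains, let $X[m]_\cY$ be the subcomplex of simplices of $X[m]$ that miss every member of $\cY$. Fix a possibly empty set $\cY$ of pairwise disjoint standard non-witnesses, all of complexity greater than $k$. Put
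\[\sigma=\bigcup_{Y\in\cY}\partial Y,\qquad K=X[k-1]_\cY,\qquad U=X[k]_\cY .\]
Let $\cW_\sigma$ be the set of members of $\cW$ that are cut by no curve of $\sigma$. Let $\Lambda\leq G_k$ be generated by the groups $H_W$ with $W\in\cW_\sigma$. For $W\in\cW_\sigma$ and $Y\in\cY$, the domain $W$ is disjoint from $Y$ or isotopic into $Y$. So $\Lambda$ fixes $\sigma$ and each member of $\cY$, and it preserves $U$.

Let $K_W$ be the subcomplex of simplices of $K$ that miss $W$. For a finite set $T\subset\cW_\sigma$, write
\[K_T=\bigcap_{W\in T}K_W,\qquad K^T=\bigcup_{W\in T}K_W,\]
with $K_\emptyset=K$ and $K^\emptyset=\emptyset$. For $\gamma\in G_k$, put $T(\gamma)=I(\gamma^{-1})$. If $\gamma\in\Lambda$, then $\gamma^{-1}$ fixes $\sigma$, and (F1) shows that $T(\gamma)\subset\cW_\sigma$. Finally, choose any set $R\subset\Lambda$ of representatives for the cosets in $\Lambda G_{k-1}/G_{k-1}$, with $1\in R$.

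\begin{proposition}\label{chambers}
There is an exhaustion $K=U_0\subset U_1\subset\cdots$ of $U$ by subcomplexes, in which $U_r$ is obtained from $U_{r-1}$ by attaching $\gamma K$ along $\gamma K^{T(\gamma)}$ for each $\gamma\in R$ with $|D(\gamma)|=r$. For all $j$ and all $r\geq1$ there is an exact sequence
\[0\to\rH_j(U_{r-1})\to\rH_j(U_r)\to\bigoplus_{\gamma\in R,\ |D(\gamma)|=r}H_j\bigl(K,K^{T(\gamma)}\bigr)\to0 .\]
\end{proposition}

\begin{proof}
For a simplex $t$, let $D(t)$ be the set of domains $Z$ of complexity $k$ that are cut by $t$ and have $d_Z(\mu,t)$ infinite. Let $U_r$ be the subcomplex of simplices $t$ of $U$ with $|D(t)|\leq r$. If $t=\gamma s$ with $\gamma\in G_k$ and $s$ in $X[k-1]$, then Lemma~\ref{finite}(1) gives
\begin{equation}\label{Dt}
D(t)=\{Z\in D(\gamma): t\text{ cuts }Z\}.
\end{equation}
So $D(t)=D(\gamma)$ exactly when $s$ cuts every member of $D(\gamma^{-1})$. By Proposition~\ref{normal}(3), this happens exactly when $s$ cuts every member of $T(\gamma)$. The first assertion therefore follows from this claim: each simplex $t$ of $U$ can be written uniquely as $\gamma s$ with $\gamma\in R$, with $s$ in $K$, and with $D(t)=D(\gamma)$.

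For existence, write $t=\gamma s$ with $\gamma\in G_k$, with $s$ in $X[k-1]$, and with $|D(\gamma)|$ minimal. Suppose $s$ misses some $W\in T(\gamma)$. Proposition~\ref{normal}(4), applied to $\gamma^{-1}$, gives $h\in H_W$ with $|D(\gamma h)|<|D(\gamma)|$. Since $t=\gamma hs$, this is a contradiction. So $D(t)=D(\gamma)$.

The simplex $t$ does not cross the standard multicurve $\sigma$, so by (F1) no member of $D(t)$ is cut by $\sigma$. Hence $I(\gamma)\subset\cW_\sigma$. If $D(\gamma)$ is nonempty, then parts (2) and (4) of Proposition~\ref{normal} give $h\in\Lambda$ such that $D(h^{-1}\gamma)$ is smaller and still has no member cut by $\sigma$. By induction, $\gamma\in\Lambda G_{k-1}$. Multiplying $\gamma$ on the right by an element of $G_{k-1}$ does not change $D(\gamma)$, so we may take $\gamma\in R$. Then $s=\gamma^{-1}t$ lies in $K$.

For uniqueness, suppose that $t=\gamma s=\gamma's'$ are two such expressions. A domain $Z$ of complexity $k$ with $d_Z(\gamma\mu,\gamma'\mu)$ infinite would lie in $D(\gamma)\cup D(\gamma')=D(t)$, so it would be cut by $t$. This is impossible, because $d_Z(t,\gamma\mu)$ and $d_Z(t,\gamma'\mu)$ are finite. By Proposition~\ref{normal}(1), we get $\gamma^{-1}\gamma'\in G_{k-1}$, so $\gamma=\gamma'$. This proves the claim.

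It follows that $H_j(U_r,U_{r-1})$ is the direct sum in the statement. It remains to show that $\rH_j(U_r)$ maps onto it for every $j$. Let $\gamma\in R$ have $|D(\gamma)|=r$, put $T=T(\gamma)\neq\emptyset$, and let $z$ be a relative cycle of $(K,K^T)$. For each $W\in T$, choose $h_W\in H_W$ with $d_W(h_W\mu,\gamma^{-1}\mu)$ finite. These elements of $\Lambda$ commute, and $h_W$ fixes $K_W$ pointwise. Therefore
\[\widetilde z=\gamma\prod_{W\in T}(1-h_W)\,z\]
is a reduced cycle in $U$. For $A\subset T$, put $h_A=\prod_{W\in A}h_W$. We have $D(h_A)\subset A$ by \eqref{cocycle}. For $W\in A$, the distance $d_W(h_W\mu,h_A\mu)=d_W(\mu,h_{A\setminus\{W\}}\mu)$ is thus finite. So among domains $Z$ of complexity $k$, the distance $d_Z(\gamma^{-1}\mu,h_A\mu)$ is infinite only for $Z\in D(\gamma^{-1})\setminus A$. Hence $|D(\gamma h_A)|\leq r-|A|$. By \eqref{Dt}, all terms of $\widetilde z$ other than $\gamma z$ lie in $U_{r-1}$. So $\widetilde z$ is a cycle in $U_r$ that lifts $\gamma z$.
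\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We first translate between the unions $K^T$ and the intersections $K_T$.

\begin{lemma}\label{MV}
Let $K$ be a simplicial complex, let $K_W$ for $W\in T$ be finitely many subcomplexes, and let $m\in\Z$. The following are equivalent.
\begin{enumerate}
\item $K_A$ is $(m-|A|)$-acyclic for every $A\subset T$.
\item $K$ is $m$-acyclic, and $H_j(K,K^B)=0$ for all $j\leq m$ and all nonempty $B\subset T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For disjoint $A,B\subset T$, let $C(A,B)$ be the quotient of the augmented chain complex of $K_A$ by the sum of those of $K_{A\cup\{W\}}$ for $W\in B$. Call $(A,B)$ \emph{good} if $C(A,B)$ has no homology in degrees at most $m-|A|$. Then (1) says that all pairs $(A,\emptyset)$ are good, and (2) says that all pairs $(\emptyset,B)$ are good. For $W\notin A\cup B$ there is an exact sequence
\[0\to C(A\cup\{W\},B)\to C(A,B)\to C(A,B\cup\{W\})\to0 .\]
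So if $(A,B)$ is good, then $(A\cup\{W\},B)$ is good if and only if $(A,B\cup\{W\})$ is good. By induction on $|B|$ or on $|A|$, each of (1) and (2) implies that all pairs are good.
\end{proof}

Fix $d\geq1$. For $k\geq-1$, let $(\mathrm P_k)$ be the following statement.
\begin{quote}
For every set $\cY$ of pairwise disjoint standard non-witnesses of complexity greater than $k$, the complex $X[k]_\cY$ is $(d-|\cY|)$-acyclic.
\end{quote}

\begin{proposition}\label{step}
For $k\geq0$, the statements $(\mathrm P_{k-1})$ and $(\mathrm P_k)$ are equivalent. If they hold and $X[k-1]$ is simply connected, then so is $X[k]$.
\end{proposition}

\begin{proof}
Assume $(\mathrm P_{k-1})$. Let $\cY$ be as in $(\mathrm P_k)$, put $m=d-|\cY|$, and use the notation of Proposition~\ref{chambers}. Let $A\subset\cW_\sigma$ consist of pairwise disjoint domains. Let $A'\subset A$ consist of those that are disjoint from all members of $\cY$. Each $W\in A\setminus A'$ is isotopic into a member of $\cY$, so $K_W=K$. Hence $K_A=X[k-1]_{\cY\cup A'}$. By Lemma~\ref{standard}, an element of $G_{k-1}$ makes $\cY\cup A'$ standard. So $K_A$ is $(m-|A'|)$-acyclic, and in particular $(m-|A|)$-acyclic.

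By Lemma~\ref{MV}, the complex $K$ is $m$-acyclic, and $H_j(K,K^{T(\gamma)})=0$ for $j\leq m$ and $\gamma\in R\setminus\{1\}$. By Proposition~\ref{chambers}, the complex $U$ is $m$-acyclic. This proves $(\mathrm P_k)$.

When $\cY$ is empty we have $m=d\geq1$, so $K^{T(\gamma)}$ is nonempty and connected for each $\gamma\in R\setminus\{1\}$. If $K=X[k-1]$ is simply connected, then van Kampen's theorem shows that each $U_r$ is simply connected. Hence so is $U=X[k]$.

Conversely, assume $(\mathrm P_k)$. Write a set of domains as in $(\mathrm P_{k-1})$ in the form $\cY\sqcup T$, where $T$ consists of the members of complexity exactly $k$. Then $T\subset\cW_\sigma$, and $U$ is $m$-acyclic for $m=d-|\cY|$. By (F2), for each $W\in T$ there is $h_W\in H_W$ with $D(h_W)=\{W\}$. Given a nonempty set $B\subset T$, define $\gamma\in\Lambda$ by $\gamma^{-1}=\prod_{W\in B}h_W$. Then $T(\gamma)=D(\gamma^{-1})=B$, and we may choose $R$ to contain $\gamma$. Proposition~\ref{chambers} now shows that $K$ is $m$-acyclic and that $H_j(K,K^B)=0$ for $j\leq m$. By Lemma~\ref{MV}, the complex $K_T=X[k-1]_{\cY\cup T}$ is $(m-|T|)$-acyclic, as required.
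\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (3) is $(\mathrm P_{-1})$. Non-witnesses have complexity less than $\xi(S)$, so by Lemma~\ref{top} the statement $(\mathrm P_{\xi(S)-1})$ says that $\widehat X$ is $d$-acyclic. By Proposition~\ref{step}, these two statements are equivalent, and they imply that $\widehat X$ is simply connected. By the Hurewicz theorem, (3) holds if and only if $\widehat X$ is $d$-connected. By Lemma~\ref{ultra}, this is equivalent to (1).

Clearly (2) implies (1). Assume (1), and let $c\colon P\to X$ be a simplicial $j$-sphere with $n$ top-dimensional simplices, where $1\leq j\leq d$. Its vertices have image of diameter at most $n$. Triangulate $P\times[0,n]$ with vertex set $P^{(0)}\times\{0,\dots,n\}$, and cone off $P\times\{0\}$. This gives a ball $Q$ with boundary $P$ and $O(n^2)$ simplices.

Let $q\colon X^{(1)}\to E$ be a quasi-isometry as in Theorem~\ref{coarse}(2), and let $o$ be a vertex in the image of $c$. Send the cone point to $o$. Send $(v,i)$ to a vertex of $X$ whose image under $q$ is uniformly close to $\beta_{q(o)\,q(c(v))}(i/n)$, choosing $c(v)$ when $i=n$. Adjacent vertices of $Q$ then go to vertices at uniformly bounded distance.

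Now extend this map over the simplices of $Q$ that are not in $P$, in order of dimension. Subdivide each edge and map it to a geodesic. Inductively, the boundary of a higher-dimensional simplex has been triangulated with boundedly many simplices and mapped simplicially to $X$. By (1) it has a filling of bounded size. After one subdivision relative to the boundary, we may assume that the boundary is a full subcomplex of the filling, so that the fillings glue to a triangulation. The result fills $c$ with $O(n^2)$ simplices. This proves (2).

Finally, suppose that (1)--(3) hold. If no two witnesses are disjoint, then $X^{(1)}$ is hyperbolic by Theorem~\ref{coarse}(1). A loop of length $n$ then bounds a diagram with $O(n)$ regions of bounded perimeter \cite[Proposition III.H.2.7]{BH}, and each region has a bounded filling by (1). If two witnesses are disjoint, then $X^{(1)}$ is not hyperbolic. By Gromov's gap theorem \cite{Bowditch}, a subquadratic inequality for loops would imply hyperbolicity, so there is none.
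\end{proof}

\section{Pants, arcs and cut systems}

The pants complex and the complex of cut systems are $2$-complexes with polygonal cells. We pass to the barycentric subdivision and label the barycenter of a cell by the union of the multicurves at its vertices. This gives a complex of arcs and curves. In it, $X_\cY$ is the union of the cells all of whose vertices miss the members of $\cY$.

\begin{proof}[Proof of Corollary~\ref{pants}]
The pants complex is simply connected \cite{HLS}. A pants decomposition cuts every domain of positive complexity, and it misses an annulus exactly when it contains the core. So the non-witnesses are the annuli. The pants decompositions containing a given curve span the product of the pants graphs of the complementary pieces, and this product is connected \cite{HT,HLS}. Any two disjoint curves lie in a common pants decomposition. Thus condition (3) of Theorem~\ref{main} holds with $d=1$. Finally, $S$ contains two disjoint domains of positive complexity if and only if $\xi(S)\geq3$.
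\end{proof}

\begin{proof}[Proof of Corollary~\ref{others}]
Suppose $p\geq1$. Let $\cA$ be the arc complex and let $\cY$ be a set of pairwise disjoint domains, realized disjointly. Then $\cA_\cY$ is the join of the arc complexes of those components of $S\setminus\bigcup\cY$ that contain a puncture, where arcs end only at punctures. No such component is a once-punctured disc, so each of these arc complexes is contractible \cite{Hatcher}. Hence $\cA_\cY$ is contractible if some puncture lies outside $\bigcup\cY$, and it is empty otherwise.

(1) For a multicurve $\sigma$, the complex $\cA_\sigma$ of arcs disjoint from $\sigma$ is contractible, by the previous paragraph applied to annuli. Let $\Delta_\sigma$ be the simplex spanned by $\sigma$. The arc-and-curve complex is built from $\cA$ by attaching the joins $\Delta_\sigma*\cA_\sigma$ along $(\partial\Delta_\sigma)*\cA_\sigma$, in order of the size of $\sigma$. All these complexes are contractible, so the arc-and-curve complex is contractible.

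Now let $X$ be the arc-and-curve complex or the curve complex. If $\cY$ is a nonempty set of pairwise disjoint proper domains, then $X_\cY$ is a cone whose apex is any boundary curve of a member of $\cY$. So condition (3) holds for every $d$ such that $X$ is $d$-connected.

(2) The witnesses for $\cA$ are the domains containing all the punctures, and no two of them are disjoint. If condition (3) fails for some $d$, then some pairwise disjoint non-witnesses together contain all the punctures. At least two of them then contain a puncture, so $p\geq2$. A proper domain containing a puncture has Euler characteristic at most $-2$, so also $\chi(S)\leq-4$. These two inequalities describe exactly the range \eqref{range}.

(3) The complex of cut systems is simply connected \cite{HT}. Let $Y$ be the annulus about a nonseparating curve $a$. If a cut system $\{c_1,\dots,c_g\}$ misses $Y$, then there is a unique subset of it whose classes sum to $[a]$ in $H_1(S;\Z/2)$. An edge of $X_{\{Y\}}$ replaces some $c_i$ by a curve that meets $c_i$ once and is disjoint from $a$ and from the other $c_j$. Pairing with this curve shows that $c_i$ is not in the subset. So the subset is constant on each component of $X_{\{Y\}}$.

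The subset is $\{a\}$ for a cut system containing $a$. It has two elements for a cut system containing two curves that bound a pair of pants together with $a$. Both kinds occur in $X_{\{Y\}}$ when $g\geq2$. Thus $X_{\{Y\}}$ is nonempty and disconnected, and condition (3) fails for $d=1$.
\end{proof}

\section{The complex of free factor systems}\label{sec:ffs}

Let $\free$ be free of rank $n\geq3$. A \emph{free factor system} is a nonempty set $\{[A_1],\dots,[A_m]\}$ of conjugacy classes of nontrivial proper subgroups, with representatives such that $\free=A_1*\cdots*A_m*B$ for some possibly trivial $B$. These are partially ordered by containment up to conjugacy, and $\FF$ is the order complex of this poset \cite{HM}.

Let $A$ be a free factor of rank one. The link of the vertex $\{[A]\}$ is the relative complex $\FF(\free,\{[A]\})$ of \cite{HM}, spanned by the free factor systems strictly above $\{[A]\}$. Since $n\geq3$, the system $\{[A]\}$ is non-exceptional in the sense of \cite{HM}, and the link is connected. We use the following case of a theorem of Gupta.

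\begin{theorem}[{\cite[Theorem A]{GuptaLox}}]\label{lox}
Suppose that $\phi\in\mathrm{Out}(\free)$ fixes $\{[A]\}$, and that no positive power of $\phi$ fixes a free factor system strictly above $\{[A]\}$. Then $\phi$ acts on $\FF(\free,\{[A]\})$ with positive translation length.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ffs}]
Let $\Sigma$ be a compact surface with two boundary components and fundamental group $\free$. For odd $n$, take it orientable of genus $(n-1)/2$. For even $n$, take it nonorientable with $n-1$ crosscaps. Then
\[\free=\la a_1,\dots,a_{n-1},b_1,b_2\mid w\,b_1b_2\ra,\]
where $b_1$ and $b_2$ are the boundary classes and $w$ is a product of commutators or of squares of the $a_i$. Each $b_i$ forms a basis together with $a_1,\dots,a_{n-1}$. So we have an edge path $e$ in $\FF$ with distinct vertices
\[\{[\la b_1\ra]\},\quad \cB=\{[\la b_1\ra],[\la a_1\ra]\},\quad \{[\la a_1\ra]\},\quad \{[\la b_2\ra],[\la a_1\ra]\},\quad \{[\la b_2\ra]\}.\]
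Let $\phi$ be induced by a pseudo-Anosov map of $\Sigma$ that preserves each boundary component; see \cite{Penner} for existence. Then $\phi$ fixes both ends of $e$.

We check the hypothesis of Theorem~\ref{lox} for $A=\la b_1\ra$. Let $C$ be a nontrivial proper free factor whose conjugacy class is $\phi$-periodic. By Scott's theorem \cite{Scott}, $C$ is the fundamental group of an incompressible subsurface of a finite cover of $\Sigma$. A power of the pseudo-Anosov map has a lift to this cover that preserves the subsurface up to isotopy. The lift is pseudo-Anosov and $C$ has infinite index, so the subsurface is a collar of a boundary component. Hence $[C]$ is $[\la b_1\ra]$ or $[\la b_2\ra]$. These two classes do not form a free factor system together, since $b_1=b_2$ in $H_1(\free;\Z/2)$. So Theorem~\ref{lox} applies. Writing $L$ for the link of $\{[\la b_1\ra]\}$, we obtain $\tau>0$ with $d_L(\cB,\phi^N\cB)\geq\tau N$ for all $N\geq1$.

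Let $c_N$ be the path $e$ followed by the reverse of $\phi^Ne$. This loop has length $8$ and visits $\{[\la b_1\ra]\}$ exactly once. In a triangulated disc filling $c_N$, call an edge \emph{mixed} if exactly one of its ends maps to $\{[\la b_1\ra]\}$. Every triangle has zero or two mixed edges, and the boundary has exactly two. So the two mixed boundary edges are joined by a strip of distinct triangles glued along mixed edges. The other ends of these mixed edges map to a path in $L$ from $\cB$ to $\phi^N\cB$, with at most one step for each triangle of the strip. Hence the disc has at least $\tau N$ triangles.
\end{proof}

\end{document}
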